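\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\bd}{\bar\delta}
\newcommand{\bs}{\bar\sigma}
\newcommand{\bx}{\bar\xi}
\newcommand{\cc}{\mathbf c}
\newcommand{\bc}{\bar{\mathbf c}}

\title[Structural equations of superintegrable surfaces]
{A short proof of the structural equations for superintegrable systems on conformal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kress, Sch\"obel and Vollmer characterised non-degenerate second order
superintegrable systems on surfaces by conformally covariant structural
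equations. We give a short, self-contained proof of their result, including
its specialisation to properly superintegrable systems. The proof uses the
connection for which the determinant of the two conformal Killing tensors is
parallel. All integrability conditions then follow from a single commutation
rule and can be checked by hand. On surfaces of constant curvature, the same
calculation gives the equations of the variety of superintegrable systems in
closed form, as cubics in Pl\"ucker coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A natural Hamiltonian on a surface is second order superintegrable if it has
two further independent integrals that are quadratic in the momenta. The study
of such systems goes back to Koenigs \cite{Koe}. The non-degenerate ones, whose
potential varies in a four-dimensional space, were classified by Kalnins, Kress
and Miller \cite{KKM05}. In the Euclidean plane they are parametrised by an
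algebraic variety \cite{KKM07,KS}.

Kress, Sch\"obel and Vollmer \cite{KSV} describe these systems as geometric
structures on conformal surfaces. Their main result has three parts.
\begin{enumerate}
\item Non-degenerate conformally superintegrable systems are characterised by
structural equations for a cubic form $S$ and a function $t$, valid in any
conformal scale \cite[Props.~3.2, 3.5, 3.9]{KSV}.
\item For properly superintegrable systems these equations form a closed
system, subject to an algebraic condition \cite[Prop.~4.4]{KSV}.
\item In constant curvature, the proper systems are parametrised by an
algebraic variety with a linear isometry action \cite[\S\S5--6]{KSV}.
\end{enumerate}
Their proof specialises the tensorial theory in arbitrary dimension
\cite{KSV23,KSV24} and is supported by computer algebra. The later papers
\cite{Vol,CV} take the equations from \cite{KSV}, and \cite{Vol} corrects two
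misprinted signs in them. The tractor approach of \cite{GGK} concerns
dimensions $n\geq3$.

\subsection{Novelty of the present paper}

We prove (i)--(iii) directly from the Poisson bracket. Apart from basic surface
geometry, we need only the local existence theorems for ordinary differential
equations and for Frobenius systems. What is new is the proof, and the closed
form of the equations in (iii).

In \cite{KSV} the structure tensors are defined through the potential, and a
preferred metric, the \emph{standard gauge}, is found from them afterwards. We
reverse this order. The determinant $D$ of the two conformal Killing tensors
defines a metric from the outset. Since $D$ is parallel for this metric, the
derivative of the Killing tensors has a single coefficient $\sigma$, up to
conjugation. This gives all structural equations but one. The last one comes
from comparing the two mixed fourth derivatives of the potential. The passage
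to any other scale is a substitution.

Several ingredients are known. The Bertrand-Darboux condition in null
coordinates is classical \cite{Koe}. The determinant $D$ and the Pl\"ucker
coordinates are used for the Euclidean plane in \cite{KS}, which is the closest
precursor of our argument. The standard gauge and the invariant $\Xi$ are due
to \cite{KSV}, and the equations are recast in terms of Weyl structures in
\cite{Vol}. Finally, \eqref{eq:U} below is a covariant form of Wilczynski's
equations for a surface in projective space, and Lemma~\ref{la:four} is an
instance of their classical compatibility analysis \cite{Wil,Fer}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions. Part (i) is proved in
Section~\ref{sec:conformal} (Theorems~\ref{thm:standard}
and~\ref{thm:general}), part (ii) in Section~\ref{sec:proper}
(Theorem~\ref{thm:proper}), and part (iii) in Section~\ref{sec:constant}
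(Theorem~\ref{thm:variety}). The misprints in \cite{KSV} that affect these
statements are listed in Remark~\ref{rmk:compare}.

\subsection{Notation}

We work on a small simply connected domain with null coordinates, so that
$g=2h\,dz\,dw$ with $h>0$. In Riemannian signature $w=\bar z$, and in
Lorentzian signature $z$ and $w$ are real. The proofs also apply to holomorphic
data in complex coordinates $z,w$, if $\log|\cdot|$ is read as a branch of the
logarithm.

The \emph{mirror} of a formula is obtained by exchanging $z$ with $w$ and
barred with unbarred symbols. In Riemannian signature this is complex
conjugation. Otherwise a barred symbol denotes an independent quantity.
\emph{Every equation is understood together with its mirror}, and a datum such
as $\sigma$ together with $\bs$.

Subscripts $z,w$ denote partial derivatives, except on the momenta $p_z,p_w$
and on $\nabla$. Angle brackets around tensor indices denote the projection
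onto the symmetric trace-free part. In null coordinates it keeps the components
$z\dots z$ and $w\dots w$ and sets the mixed ones to zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conformal surfaces}

We say that $f$ has \emph{type} $(m,n)$ if it is the coefficient of a tensor
$f\,dz^mdw^n$, where $m,n\in\mathbb Z$. The Levi-Civita connection of $g$ acts
by
\[
	\nabla_zf=f_z-m(\log h)_z\,f,\qquad \nabla_wf=f_w-n(\log h)_w\,f,
\]
which have types $(m+1,n)$ and $(m,n+1)$. With the scalar curvature
$R=-2h^{-1}(\log h)_{zw}$, we have
\begin{equation}\label{eq:ricci}
	[\nabla_z,\nabla_w]f=(m-n)(\log h)_{zw}\,f=-\tfrac12(m-n)Rh\,f .
\end{equation}

A system of equations is \emph{closed} if it expresses all first derivatives of
its unknowns through the unknowns. By Frobenius' theorem, it has a unique local
solution for every initial value if and only if the mixed second derivatives
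computed from it agree identically. Equivalently, \eqref{eq:ricci} must hold
identically for each unknown. For a linear system in $r$ unknowns, this is the
case if and only if the solution space has dimension $r$.

\subsection{Bertrand-Darboux condition}

Let $G=g^{-1}(p,p)$ and $H=G+V$. A \emph{conformal integral} is a function $F$
with $\{F,H\}=\rho H$, where $\rho$ is polynomial in the momenta. This property
is unchanged if $H$ is replaced by
\[
	hH=2p_zp_w+U,\qquad U=hV .
\]
Here $U$ has type $(1,1)$ and is invariant under conformal rescalings
$(g,V)\mapsto(\Omega^2g,\Omega^{-2}V)$. After subtracting a function times $H$,
a second order $F$ has the form $F=C+W$, with $C=c\,p_z^2+\bar c\,p_w^2$ and a
function $W$ of position. Then
\[
	\tfrac12\{F,hH\}
	=c_wp_z^3+c_zp_z^2p_w+\bar c_wp_zp_w^2+\bar c_zp_w^3
	+(W_w-cU_z)p_z+(W_z-\bar cU_w)p_w .
\]
This is a multiple of $2p_zp_w+U$ if and only if $c=c(z)$, $\bar c=\bar c(w)$
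and
\begin{equation}\label{eq:W}
	2W_w=2cU_z+c'U,\qquad 2W_z=2\bar cU_w+\bar c'U .
\end{equation}
The conditions on $c$ and $\bar c$ say that $C$ is a trace-free \emph{conformal
Killing tensor}. A solution $W$ of \eqref{eq:W} exists if and only if the
\emph{Bertrand-Darboux condition} holds:
\begin{equation}\label{eq:BD}
	(2cU_z+c'U)_z=(2\bar cU_w+\bar c'U)_w .
\end{equation}

\subsection{Non-degenerate systems}

Let $\mathcal C$ be a \emph{plane}, meaning a two-dimensional space of
trace-free conformal Killing tensors. Choose a basis and put
\[
	\cc=(c^{(1)},c^{(2)}),\qquad \bc=(\bar c^{(1)},\bar c^{(2)}),\qquad
	D=\det(\cc,\bc).
\]
These have types $(-2,0)$, $(0,-2)$ and $(-2,-2)$. A change of basis multiplies
$D$ by a constant. As endomorphisms, the elements of $\mathcal C$ are
off-diagonal $2\times2$ matrices. They have no common complex eigenvector
exactly where $D\neq0$. We call $\mathcal C$ \emph{irreducible} if $D\ne0$
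throughout the domain.

\begin{definition}
A \emph{non-degenerate (conformally superintegrable) system} consists of an
irreducible plane $\mathcal C$ and a four-dimensional space $\mathcal V$ of
potentials such that \eqref{eq:BD} holds for all $C\in\mathcal C$ and
$V\in\mathcal V$.
\end{definition}

The definition in \cite{KSV} also lists the Wilczynski equation
\eqref{eq:Wil}, which we derive. Functional independence of the integrals is
automatic for almost all $V\in\mathcal V$, see Remark~\ref{rmk:independent}.

\section{Conformal superintegrability}\label{sec:conformal}

\subsection{Standard gauge}

Consider a metric in the conformal class, with coefficient $h_0=e^{-L/2}$, and
write $\delta,\bd$ for its covariant derivatives. On type $(m,n)$,
\[
	\delta f=f_z+\tfrac m2L_zf,\qquad \bd f=f_w+\tfrac n2L_wf,\qquad
	[\delta,\bd]f=\tfrac12(n-m)L_{zw}f .
\]
In what follows, $\sigma$ has type $(2,-1)$ and $\xi:=\bd\sigma$ has type
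$(2,0)$.

\begin{lemma}\label{la:plane}
Irreducible planes $\mathcal C$ correspond bijectively to pairs $(L,\sigma)$,
with $L$ taken modulo constants, that satisfy
\begin{equation}\label{eq:first}
	L_{zw}=-\tfrac49\sigma\bs,\qquad \delta\sigma=0 .
\end{equation}
Under this correspondence $L=\log|D|$, and $\mathcal C$ is the solution space
of
\begin{equation}\label{eq:C}
	\delta c=\tfrac23\bs\,\bar c,\qquad \bd c=0 .
\end{equation}
\end{lemma}

\begin{proof}
Given $\mathcal C$, put $L=\log|D|$, so that $\delta D=0$. Since
$\delta\bc=\bc_z=0$, we get $\det(\delta\cc,\bc)=0$. Thus $\delta\cc$ is a
multiple of $\bc$, and \eqref{eq:C} holds with a unique $\bs$.

For any pair $(L,\sigma)$, the system \eqref{eq:C} is closed in $(c,\bar c)$.
Its compatibility condition $[\delta,\bd]c=L_{zw}c$ reads
\[
	-\tfrac23(\bd\bs)\,\bar c-\tfrac49\sigma\bs\,c=L_{zw}\,c .
\]
So the solution space is two-dimensional if and only if \eqref{eq:first} holds.
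In that case the determinant $D$ of a basis is non-zero and parallel, whence
$L=\log|D|$ up to a constant.
\end{proof}

Fix an irreducible plane. By \eqref{eq:first}, the commutation rule becomes
\begin{equation}\label{eq:comm}
	[\delta,\bd]f=\tfrac29(m-n)\,\sigma\bs\,f .
\end{equation}
Taking $f=\sigma$ gives
\begin{equation}\label{eq:dxi}
	\delta\xi=\tfrac23\sigma^2\bs .
\end{equation}

\begin{lemma}\label{la:BD}
The Bertrand-Darboux condition holds for all $C\in\mathcal C$ if and only if
\begin{equation}\label{eq:U}
	\delta^2U=\sigma\,\bd U+\tfrac13\xi\,U .
\end{equation}
\end{lemma}

\begin{proof}
We have $2\cc\,U_z+\cc'U=2\cc\,\delta U+U\delta\cc$. This has type $(0,1)$, so
its $z$-derivative is obtained by applying $\delta$. By \eqref{eq:C}, the left
hand side of \eqref{eq:BD} is therefore
\[
	2\cc\,\delta^2U+3\,\delta\cc\,\delta U+U\delta^2\cc
	=2\cc\,\delta^2U+2\bc\,\bigl(\bs\,\delta U+\tfrac13\bx\,U\bigr).
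\]
The right hand side is its mirror. Now compare the coefficients of the linearly
independent vectors $\cc$ and $\bc$.
\end{proof}

\begin{lemma}\label{la:four}
The solution space of \eqref{eq:U} has dimension at most four, with equality if
and only if
\begin{equation}\label{eq:last}
	\bd\xi=\tfrac43\sigma\bx .
\end{equation}
In that case $U$, $\delta U$, $\bd U$ and $\delta\bd U$ can be prescribed
freely at a point.
\end{lemma}

\begin{proof}
Put $Y=\delta\bd U=\bd\delta U$. The rule \eqref{eq:comm} for $f=\delta U$ says
$\delta Y=\bd(\delta^2U)+\frac29\sigma\bs\,\delta U$. Inserting \eqref{eq:U},
we find
\begin{equation}\label{eq:Y}
	\delta Y=\tfrac{11}9\sigma\bs\,\delta U+\tfrac43\xi\,\bd U
	+\tfrac13(\sigma\bx+\bd\xi)\,U .
\end{equation}
This closes the system for $(U,\delta U,\bd U,Y)$. The commutation rule holds
for the first three unknowns by construction. As $Y$ has type $(2,2)$, the only
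remaining condition is that $\bd\delta Y$ equals its own mirror. Apply $\bd$ to
\eqref{eq:Y}, using $\bd\bs=0$ and the mirrors of \eqref{eq:dxi} and
\eqref{eq:U}:
\[
	\bd\delta Y=\tfrac{11}9\sigma\bs\,Y+\tfrac{23}9\bs\xi\,\delta U
	+\tfrac13(5\,\bd\xi+\sigma\bx)\,\bd U
	+\tfrac13\bigl(\tfrac73\xi\bx+\tfrac23\sigma^2\bs^2+\bd^2\xi\bigr)U .
\]
The coefficient of $Y$ is its own mirror. The coefficients of $\delta U$ and
$\bd U$ are mirrors of each other if and only if
$5\,\bd\xi+\sigma\bx=\frac{23}3\sigma\bx$, which is \eqref{eq:last}. If
\eqref{eq:last} holds, then $\bd^2\xi=\frac43\xi\bx+\frac89\sigma^2\bs^2$, so
the coefficient of $U$ is its own mirror as well.
\end{proof}

\begin{theorem}\label{thm:standard}
Non-degenerate systems on a conformal surface correspond bijectively to
solutions, with $L$ taken modulo constants, of
\begin{equation}\label{eq:standard}
	L_{zw}=-\tfrac49\sigma\bs,\qquad
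	\delta\sigma=0,\qquad \bd\sigma=\xi,\qquad
	\delta\xi=\tfrac23\sigma^2\bs,\qquad \bd\xi=\tfrac43\sigma\bx .
\end{equation}
The spaces $\mathcal C$ and $h\mathcal V$ are the solution spaces of
\eqref{eq:C} and \eqref{eq:U}. The values of $\sigma$ and $\xi$ at a point are
unconstrained. They determine the system up to a local conformal map tangent to
the identity at that point.
\end{theorem}

\begin{proof}
The three lemmas and \eqref{eq:dxi} prove everything except the claims about
initial values. For these we fix the coordinates. Put
$\Pi=L_{zz}+\frac14L_z^2+\frac13\xi$. From
$(\sigma\bs)_z=\sigma\bx-\frac12L_z\sigma\bs$ we obtain
\begin{equation}\label{eq:Pi}
	\Pi_w=-\tfrac49(\sigma\bs)_z-\tfrac29L_z\sigma\bs+\tfrac13\bd\xi
	=\tfrac13\bigl(\bd\xi-\tfrac43\sigma\bx\bigr)=0 .
\end{equation}
Under a substitution $z=\varphi(\tilde z)$,
\[
	L_z\mapsto\varphi'L_z-2\frac{\varphi''}{\varphi'},\qquad
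	\Pi\mapsto\varphi'^2\,\Pi-2\frac{\varphi'''}{\varphi'}
	+3\Bigl(\frac{\varphi''}{\varphi'}\Bigr)^2 .
\]
Take the given point as the origin. By solving a third order ordinary
differential equation with $\varphi(0)=0$, $\varphi'(0)=1$ and
$\varphi''(0)=\frac12L_z(0)$, and its mirror, we achieve $\Pi=0$ and $dL(0)=0$.
We may also assume $L(0)=0$. Together with $\Pi=0$, the equations
\eqref{eq:standard} are closed in $(L,L_z,L_w,\sigma,\bs,\xi,\bx)$. This proves
uniqueness.

For existence we check that this closed system is compatible. The condition for
$L$ is trivial, that for $L_z$ is \eqref{eq:Pi}, and that for $\sigma$ is
\eqref{eq:dxi}. For $\xi$ we have, as \eqref{eq:comm} requires,
\[
	\delta\bigl(\tfrac43\sigma\bx\bigr)-\bd\bigl(\tfrac23\sigma^2\bs\bigr)
	=\bigl(\tfrac{16}9-\tfrac43\bigr)\sigma\bs\,\xi
	=\tfrac49\sigma\bs\,\xi . \qedhere
\]
\end{proof}

\begin{remark}\label{rmk:independent}
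The integrals obtained in this way are functionally independent for almost all
$V\in\mathcal V$. Fix a point. By Lemma~\ref{la:four} we may choose $V$ with
$U=0$ and $dU\neq0$ there. Choose a complex basis of $\mathcal C$ with
$\cc=(1,0)$ and $\bc=(0,1)$ there. Over this point, up to terms quadratic in
the momenta, \eqref{eq:W} gives
\[
	dF^{(1)}=2p_z\,dp_z+U_z\,dw,\quad
	dF^{(2)}=2p_w\,dp_w+U_w\,dz,\quad
	h\,dH=2\,d(p_zp_w)+dU .
\]
Eliminating $dp_z$ and $dp_w$ from the last form leaves
$(p_wU_z-p_zU_w)(dz/p_w-dw/p_z)$. So the three differentials are independent
for small momenta in a generic direction. Their minors are polynomial in the
momenta and in $V\in\mathcal V$, and the claim follows by using a countable
dense set of base points. Adding to $F^{(1)},F^{(2)}$ multiples of $H$ by
functions of position does not affect the argument.
\end{remark}

\subsection{Formulas for arbitrary conformal scale}

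We now write Theorem~\ref{thm:standard} in terms of an arbitrary metric $g$ in
the conformal class. Let $t_i=\nabla_it$ and $|S|^2=S^{abc}S_{abc}$.

\begin{theorem}\label{thm:general}
The potentials of a non-degenerate system are the solutions of
\begin{equation}\label{eq:Wil}
	\nabla_i\nabla_jV
	=\bigl(S_{ijk}+t_ig_{jk}+t_jg_{ik}-g_{ij}t_k\bigr)\nabla^kV
	+\tau_{ij}V+\tfrac12g_{ij}\Delta V,
\end{equation}
with unique symmetric trace-free tensors $S_{ijk}$ and $\tau_{ij}$ and a
function $t$, unique up to a constant. With
$\Xi_{ij}=(\nabla^a+\frac23t^a)S_{ija}$, they satisfy
\begin{align}
	\nabla_lS_{ijk}
	&=-\tfrac23S_{ijk}t_l+2\,t_{\langle i}S_{jk\rangle l}
	+\Xi_{\langle ij}g_{k\rangle l},\label{eq:DS}\\
	\nabla_k\Xi_{ij}
	&=\tfrac13|S|^2S_{ijk}+\tfrac43\,\Xi_{\langle ij}t_{k\rangle}
	+\tfrac43\,g_{k\langle i}S_{j\rangle ab}\Xi^{ab},\label{eq:DXi}\\
	\nabla_i\nabla_jt
	&=\tfrac32\tau_{ij}+S_{ija}t^a+\tfrac43\,t_{\langle i}t_{j\rangle}
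	-\tfrac12\Xi_{ij}+\bigl(\tfrac16|S|^2+\tfrac34R\bigr)g_{ij},\label{eq:DDt}\\
	\nabla^a\tau_{ak}
	&=S_{kab}(\Xi^{ab}-\tau^{ab})-\tfrac23\Xi_{ka}t^a-\tfrac49S_{kab}t^at^b
	-\tfrac59|S|^2t_k+\tfrac12\nabla_kR-Rt_k .\label{eq:divtau}
\end{align}
Conversely, every solution of \eqref{eq:DS}--\eqref{eq:DDt} comes from a unique
non-degenerate system. Under $g\mapsto\Omega^2g$ we have $S\mapsto\Omega^2S$
and $t\mapsto t-3\log|\Omega|$, and $\Xi$ is invariant.
\end{theorem}

\begin{proof}
Pass between $(L,\sigma,\xi)$ and $(t,S,\Xi)$ by
\[
	t=-\tfrac34L-\tfrac32\log h,\qquad
	S=h(\sigma\,dz^3+\bs\,dw^3),\qquad
	\Xi=\xi\,dz^2+\bx\,dw^2 .
\]
The transformation rules follow at once, as $L,\sigma,\xi$ depend only on
$\mathcal C$. Moreover $|S|^2=2\sigma\bs/h$, and on type $(m,n)$ we have
\[
	\delta=\nabla_z-\tfrac23m\,t_z,\qquad \bd=\nabla_w-\tfrac23n\,t_w .
\]
So \eqref{eq:standard} is equivalent to
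\begin{equation}\label{eq:components}
\begin{gathered}
	t_{zw}=\tfrac13\sigma\bs+\tfrac34Rh,\qquad
	\nabla_z\sigma=\tfrac43\sigma t_z,\qquad
	\nabla_w\sigma=\xi-\tfrac23\sigma t_w,\\
	\nabla_z\xi=\tfrac23\sigma^2\bs+\tfrac43\xi t_z,\qquad
	\nabla_w\xi=\tfrac43\sigma\bx .
\end{gathered}
\end{equation}
In this order, these are the trace of \eqref{eq:DDt}, the two components of
\eqref{eq:DS}, and the two components of \eqref{eq:DXi}. The third one is also
the stated formula for $\Xi$.

Next, $\delta U=h(V_z-\frac23t_zV)$ and
$\delta^2U=h(\nabla_z-\frac43t_z)(V_z-\frac23t_zV)$. Hence \eqref{eq:U} becomes
$\nabla_zV_z=2t_zV_z+\sigma V_w+\tau V$, where $\tau$ is defined by
\begin{equation}\label{eq:tau}
	\tfrac32\tau=\nabla_zt_z-\sigma t_w-\tfrac43t_z^2+\tfrac12\xi .
\end{equation}
Take $\tau\,dz^2+\bar\tau\,dw^2$ as the tensor $\tau_{ij}$. Then these two
equations are \eqref{eq:Wil} and the trace-free part of \eqref{eq:DDt}. The
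coefficients in \eqref{eq:Wil} are unique because $V$ and $dV$ are free at each
point. By Theorem~\ref{thm:standard}, this proves all claims, including the
converse, except \eqref{eq:divtau}.

To obtain \eqref{eq:divtau}, apply $\nabla_w$ to the four terms on the right of
\eqref{eq:tau}. By \eqref{eq:ricci}, \eqref{eq:components} and the mirror of
\eqref{eq:tau},
\begin{align*}
	\nabla_w\nabla_zt_z&=\nabla_zt_{zw}+\tfrac12Rh\,t_z
	=\tfrac29\sigma\bs t_z+\tfrac13\sigma\bx+\tfrac34hR_z+\tfrac12Rh\,t_z,\\
	\nabla_w(\sigma t_w)&=\xi t_w+\tfrac23\sigma t_w^2+\tfrac32\sigma\bar\tau
	+\sigma\bs t_z-\tfrac12\sigma\bx,\\
	\nabla_w(\tfrac43t_z^2)&=\tfrac89\sigma\bs t_z+2Rh\,t_z,\\
	\nabla_w(\tfrac12\xi)&=\tfrac23\sigma\bx .
\end{align*}
Combining them gives
\begin{equation}\label{eq:tauw}
	\nabla_w\tau=\sigma(\bx-\bar\tau)-\tfrac23\xi t_w-\tfrac49\sigma t_w^2
	-\tfrac{10}9\sigma\bs t_z+h\bigl(\tfrac12R_z-Rt_z\bigr),
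\end{equation}
which is $h$ times the $z$-component of \eqref{eq:divtau}.
\end{proof}

\begin{remark}\label{rmk:compare}
The standard gauge is the case $t=0$, where \eqref{eq:DDt} says
$R=-\frac29|S|^2$ and $\tau_{ij}=\frac13\Xi_{ij}$. The flat gauge is the case
$h=\frac12$. With $\sigma=2s$, equations
\eqref{eq:components}--\eqref{eq:tauw} are then exactly those of
\cite[Prop.~3.5]{KSV}.

In \cite[Prop.~3.9]{KSV}, the term $\Xi_{\langle ij}t_{k\rangle}$ of
\eqref{eq:DXi} and the term $\Xi_{ij}$ of \eqref{eq:DDt} are printed with the
opposite sign. Our signs agree with the flat gauge equations just cited and
with the corrections in \cite{Vol}. The same corrections apply to the formula
for $\tau_{ij}$ in \cite[Prop.~3.2]{KSV} and to that for $\nabla\Xi$ in
\cite[Prop.~4.4]{KSV}. In the latter proposition, the coefficient of
$S_{ija}t^a$ in the Hessian of $t$ should also be $1$ instead of $\frac13$.
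\end{remark}

\section{Proper superintegrability}\label{sec:proper}

A non-degenerate system is \emph{proper} if, for all $C\in\mathcal C$ and
$V\in\mathcal V$, there are functions $\lambda$ and $W$ of position such that
$F=C+\lambda G+W$ satisfies $\{F,H\}=0$. For the following criterion, compare
the description by Killing scales given in \cite{GGK} for higher dimensions.

\begin{lemma}\label{la:proper}
For given $C$ and $V$, such $\lambda$ and $W$ exist if and only if $C$ is a
conformal Killing tensor and \eqref{eq:BD} holds for both potentials $V$ and
$1$.
\end{lemma}

\begin{proof}
For a constant $E$, put $F_E=F-\lambda(H-E)=C+(W-\lambda V)+E\lambda$. Then
\[
	\{F_E,H-E\}=\{F,H\}-\{\lambda,H\}(H-E).
\]
A polynomial in the momenta that is divisible by every $H-E$ vanishes. Hence
$\{F,H\}=0$ if and only if $F_E$ is a conformal integral of $H-E$ for all $E$.
Since \eqref{eq:W} is linear, this means that $C$ is conformal Killing and that
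$W-\lambda V$ and $-\lambda$ solve \eqref{eq:W} for the potentials $V$ and $1$,
respectively.
\end{proof}

\begin{theorem}\label{thm:proper}
Proper non-degenerate systems for the metric $g$ correspond bijectively to
solutions $(S,\Xi,dt)$ of the closed system \eqref{eq:DS}--\eqref{eq:DDt} with
$\tau_{ij}=0$. Such a system is determined by the values of $S$, $\Xi$ and $dt$
at one point, and these satisfy the algebraic condition
\begin{equation}\label{eq:algebraic}
	\tfrac23\Xi_{ka}t^a+\tfrac49S_{kab}t^at^b+\tfrac59|S|^2t_k-S_{kab}\Xi^{ab}
	=\tfrac12\nabla_kR-Rt_k .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{la:proper}, a system is proper if and only if $1\in\mathcal V$.
By \eqref{eq:Wil}, this means $\tau_{ij}=0$. Now apply
Theorem~\ref{thm:general}, noting that the formula for $\Xi$ is a component of
\eqref{eq:DS}. Equation \eqref{eq:divtau} becomes \eqref{eq:algebraic}.
\end{proof}

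\section{Surfaces of constant curvature}\label{sec:constant}

A metric of constant Gauss curvature $\kappa$ is locally given by $h=2N^{-2}$,
where $N=1+\kappa zw$. We treat all values of $\kappa$ together. Let
$\mathcal K$ be the space of trace-free conformal Killing tensors that satisfy
\eqref{eq:BD} for $V=1$. By Lemma~\ref{la:proper} with $V=0$, it is the space
of Killing tensors modulo the metric.

\begin{lemma}\label{la:K}
The space $\mathcal K$ is five-dimensional. Its elements are given by
$c=\sum_{i=0}^4\ell_ie_i$ and $\bar c=\sum_{i=0}^4\ell_if_i$ with constants
$\ell_i$, where
\[
	(e_i)=(1,\,z,\,z^2,\,-\kappa z^3,\,\kappa^2z^4),\qquad
	(f_i)=(\kappa^2w^4,\,-\kappa w^3,\,w^2,\,w,\,1).
\]
\end{lemma}

The real elements are those with $\ell_{4-i}=\overline{\ell_i}$ in Riemannian
signature, and those with real $\ell_i$ in Lorentzian signature.

\begin{proof}
For $U=h$, condition \eqref{eq:BD} says that
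$Q=N^2c''-6\kappa wNc'+12\kappa^2w^2c$ equals its mirror. The mirror is
quadratic in $z$, so $0=Q_{zzz}=N^2\,d^5c/dz^5$. Thus $c=\sum_{i=0}^4c_iz^i$
and
\[
	Q=12(c_4z^2+\kappa^2c_0w^2)+6(1-\kappa zw)(c_3z-\kappa c_1w)
	+2c_2(1-4\kappa zw+\kappa^2z^2w^2).
\]
This equals its mirror if and only if $c_4=\kappa^2\bar c_0$,
$c_3=-\kappa\bar c_1$ and $c_2=\bar c_2$.
\end{proof}

A plane in $\mathcal K$ is given by its Pl\"ucker coordinates
$P_{ij}=\ell^{(1)}_i\ell^{(2)}_j-\ell^{(2)}_i\ell^{(1)}_j$. These form a point
of $\mathbb P(\Lambda^2\mathcal K)=\mathbb P^9$ satisfying the Pl\"ucker
relations
\begin{equation}\label{eq:Pluecker}
	P_{ij}P_{kl}-P_{ik}P_{jl}+P_{il}P_{jk}=0 .
\end{equation}
The polynomials $D$, $\alpha(z)=\det(\cc,\cc')$ and $\beta(w)=\det(\bc',\bc)$
are linear in these coordinates:
\[
	D=\sum_{i,j}P_{ij}\,e_if_j,\qquad
	\alpha=\sum_{i,j}P_{ij}\,e_ie_j',\qquad
	\beta=\sum_{i,j}P_{ij}\,f_i'f_j .
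\]

\begin{theorem}\label{thm:variety}
The proper non-degenerate systems in constant curvature $\kappa$ correspond
bijectively to the points of $\mathbb P^9$ with $D\not\equiv0$ that satisfy
\eqref{eq:Pluecker} and the polynomial identities
\begin{equation}\label{eq:cubics}
\begin{aligned}
	2D^2\beta''-5DD_w\beta'+3(2D_w^2-DD_{ww})\beta
	&=2\beta\,(2D\alpha'-3D_z\alpha),\\
	2D^2\alpha''-5DD_z\alpha'+3(2D_z^2-DD_{zz})\alpha
	&=2\alpha\,(2D\beta'-3D_w\beta).
\end{aligned}
\end{equation}
Each such point defines a system locally wherever $D\neq0$. The coefficients of
\eqref{eq:cubics} with respect to $z,w$ are homogeneous cubics in the $P_{ij}$.
The condition $D\not\equiv0$ is automatic for $\kappa\ne0$ and excludes two
planes for $\kappa=0$. The resulting variety is invariant under the linear
action of the isometry group.
\end{theorem}

\begin{proof}
By Lemmas~\ref{la:BD}, \ref{la:four} and~\ref{la:proper}, the proper systems
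correspond to the irreducible planes in $\mathcal K$ that satisfy
\eqref{eq:last}, that is, $\xi_w=\frac43\sigma\bx$. Taking determinants in
\eqref{eq:C} and using $\xi=\sigma_w-\frac12\sigma D_w/D$, we find
\[
	\sigma=\frac{3\beta}{2D},\qquad \bs=\frac{3\alpha}{2D},\qquad
	\xi=\frac{3(2D\beta'-3D_w\beta)}{4D^2},\qquad
	\bx=\frac{3(2D\alpha'-3D_z\alpha)}{4D^2}.
\]
Multiplied by $\frac43D^3$, equation \eqref{eq:last} and its mirror become
\eqref{eq:cubics}. These are polynomial in $z,w$, so they hold on an open set
if and only if they hold identically.

The coefficient vectors of the polynomials $\cc$ and $\bc$ together span a
two-dimensional space. If $D\equiv0$, each coefficient of $\cc$ is parallel to
each coefficient of $\bc$, which forces $\cc=0$ or $\bc=0$. By
Lemma~\ref{la:K}, this is impossible for $\kappa\neq0$. For $\kappa=0$ it gives
the two planes $\ell_0=\ell_1=\ell_2=0$ and $\ell_2=\ell_3=\ell_4=0$. Finally,
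isometries act linearly on $\mathcal K$ and map proper systems to proper
systems.
\end{proof}

Since \eqref{eq:cubics} is both necessary and sufficient, we do not need the
auxiliary formulas of \cite[Lemma~4.5]{KSV} for the differential consequences
of \eqref{eq:algebraic}. For $\kappa=0$, Theorem~\ref{thm:variety} recovers the
description by quadrics and cubics in \cite{KS}. For $\kappa=1$, it gives in
closed form the equations for the two-sphere whose construction is outlined in
\cite[\S6]{KSV}.

\end{document}
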